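\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\ChowQ}{/\hspace{-1.2mm}/_{Ch}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RNC}{\mathrm{RNC}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Chow}{\mathrm{Chow}}

\begin{document}

\title[Quotients of pointed rational normal curves]{Quotients of the Hilbert Scheme of Pointed Rational Normal Curves}
\author{Claude}
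\date{Autonomous unpublished manuscript}

\begin{abstract}
Giansiracusa proved that $\M_{0,n}$ is the Chow quotient of the space of $n$-tuples lying on a rational normal curve in $\PP^d$, and that it maps to the geometric invariant theory (GIT) quotients of this space. He asked whether this remains true when the curve is remembered as a point of the Hilbert scheme. We answer the question for all $d$ and $n$. The Chow quotient is isomorphic to $\M_{0,n}$ if and only if $d\le 3$ or $n\le 4$. Nevertheless, $\M_{0,n}$ maps onto every nonempty GIT quotient, for an arbitrary ample linearization, and it is the limit of these quotients. If the curve is remembered only as a cycle, then the Chow quotient is always $\M_{0,n}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pointed rational normal curves}
Fix $d\ge1$ and $n\ge3$. Rational normal curves in $\PP^d$ with $n$ distinct marked points are classified, up to the action of $\SL_{d+1}$, by $\mathcal{M}_{0,n}$. The space of these pointed curves has three natural compactifications
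\[\RNC(d,n)\longrightarrow \Cyc(d,n)\longrightarrow V_{d,n}\subseteq(\PP^d)^n,\]
in which a limit curve is remembered as a subscheme, remembered as a cycle, or forgotten (see Definition \ref{def:loci}).

For $d=1$ all three are $(\PP^1)^n$, whose Chow quotient is $\M_{0,n}$ by a theorem of Kapranov \cite{Kap93}. Giansiracusa \cite[Theorem 1.1]{Gia13} showed that $V_{d,n}\ChowQ\SL_{d+1}\cong\M_{0,n}$ whenever $d\le n-3$, and deduced that $\M_{0,n}$ maps to the GIT quotients of $V_{d,n}$. In \cite[\S2]{Gia13} he asked whether his theorem extends to $\RNC(d,n)$. Its two halves turn out to behave differently. Here is the answer for Chow quotients.

\begin{theorem}\label{thm:chow}
Let $d\ge1$ and $n\ge3$.
\begin{enumerate}
\item There is an isomorphism $\Cyc(d,n)\ChowQ\SL_{d+1}\cong\M_{0,n}$.
\item There is a birational morphism $\psi:\RNC(d,n)\ChowQ\SL_{d+1}\to\M_{0,n}$. It is an isomorphism if and only if $d\le3$ or $n\le4$.
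\item For $d\ge4$ and $n\ge5$, the fiber of $\psi$ over every curve with at least two nodes has positive dimension. In this range neither the Chow quotient nor its normalization is isomorphic to $\M_{0,n}$, even as an abstract variety.
\end{enumerate}
\end{theorem}

We reduce this to computing the fiber dimensions of the graph of the rational map to $\M_{0,n}$. The failure in (3) comes from curves consisting of a rational normal curve of degree $d-2$ and a doubled secant line. The double structure records the relative speed at which two nodes are smoothed, which $\M_{0,n}$ does not.

\subsection{GIT quotients}
Giansiracusa and Simpson \cite{GS11} constructed morphisms from $\M_{0,n}$ to the GIT quotients of $\RNC(2,n)=\Cyc(2,n)$. Giansiracusa, Jensen and Moon \cite[Theorem 1.1]{GJM13} did so for $\Cyc(d,n)$, which they denote by $U_{d,n}$, using the linearizations $\OO(\gamma,\vec c\,)$ that give weight $\gamma$ to the Chow form and weight $c_i$ to the $i^{\text{th}}$ point. They remark \cite[\S1.5]{GJM13} that asymptotic linearizations on the Hilbert scheme would give the same quotients. This leaves the finite Hilbert linearizations and all the other ample line bundles on $\RNC(d,n)$. In view of Theorem \ref{thm:chow}(3), Kapranov's morphism from the Chow quotient to the GIT quotients does not settle these cases. We treat all of them.

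\begin{theorem}\label{thm:git}
Let $d\ge1$ and $n\ge3$, and let $L$ be any ample $\SL_{d+1}$-linearized line bundle on $\RNC(d,n)$.
\begin{enumerate}
\item Every $L$-semistable curve is reduced and spans $\PP^d$.
\item There are positive integers $\gamma,c_1,\ldots,c_n$ such that the Hilbert--Chow morphism maps the $L$-semistable locus isomorphically onto the $\OO(\gamma,\vec c\,)$-semistable locus of $\Cyc(d,n)$. In particular the two GIT quotients are isomorphic.
\item If there is a semistable point, then the natural rational map extends to a surjective morphism $\varphi_L:\M_{0,n}\to\RNC(d,n)\quotient_L\SL_{d+1}$. It is birational if there is a stable point.
\end{enumerate}
\end{theorem}

The proof needs no description of the boundary or the Picard group of the Hilbert scheme. Under projection to a line, all the reduced curves spanning $\PP^d$ degenerate to the same scheme, the first infinitesimal neighborhood of the line. The orbit of this scheme is complete, so ampleness alone determines the sign of the relevant weight.

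\subsection{Limit quotients}
The \emph{limit quotient} is the closure of the locus of general orbits in the product of all nonempty GIT quotients. For torus actions it has the same normalization as the Chow quotient \cite{BHK15}. For $\RNC(d,n)$ it is the limit quotient that recovers $\M_{0,n}$ in every degree.

\begin{corollary}\label{cor:limit}
For all $d\ge1$ and $n\ge3$, the product of the morphisms $\varphi_L$ is a closed embedding. Thus the limit quotient of $\RNC(d,n)$ is $\M_{0,n}$.
\end{corollary}

\section{Spanning curves}

We work over $\CC$, and all parameter spaces carry their reduced structure. Put $G=\mathrm{PGL}_{d+1}$ and $N=\dim G=(d+1)^2-1$. For a linear subspace $\Pi\subseteq\PP^d$ we write $\widehat\Pi\subseteq\CC^{d+1}$ for the corresponding vector space.

\begin{definition}\label{def:loci}
Let $\mathcal{H}_d\subseteq\mathrm{Hilb}^{dt+1}(\PP^d)$ be the closure of the locus of rational normal curves, and set
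\[\RNC(d,n)=\{(C,p_1,\ldots,p_n)\in\mathcal{H}_d\times(\PP^d)^n\mid p_i\in C\text{ for all }i\}.\]
Let $\Cyc(d,n)$ be its image under the Hilbert--Chow morphism $h$, which replaces $C$ by its Chow form, and let $V_{d,n}$ be its image in $(\PP^d)^n$.
\end{definition}

We abbreviate $X=\RNC(d,n)$ and $Y=\Cyc(d,n)$. The $n$-fold fiber product of the universal curve is flat over $\mathcal{H}_d$ with irreducible general fiber, so $X$ and $Y$ are irreducible. Rational normal curves with distinct marked points form a dense open set $U\cong G\times\mathcal{M}_{0,n}$ of $X$.

\begin{definition}
A curve or cycle is \emph{spanning} if its support lies in no hyperplane. We denote the open loci of spanning curves by $Y^\circ\subseteq Y$ and $X^\circ=h^{-1}(Y^\circ)\subseteq X$.
\end{definition}

The structure of spanning curves is classical (cf.\ \cite[Corollary 2.4]{GJM13}). We need it in the following form.

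\begin{lemma}\label{lem:quadrics}
Let $C\in\mathcal{H}_d$ be spanning, and choose coordinates such that $x_0,x_1$ have no common zero on $C$. Then $C$ is reduced, and its ideal is generated by quadrics
\begin{equation}\label{eqn:quadrics}
x_ix_j-q_{ij}(x_0,x_1)-\sum_{k=2}^d l_{ij}^k(x_0,x_1)\,x_k,\qquad 2\le i\le j\le d.
\end{equation}
\end{lemma}

\begin{proof}
The curve $C'=C_{\mathrm{red}}$ is connected, of some degree $d'\le d$. The map $\pi=[x_0:x_1]:C'\to\PP^1$ is finite and flat. Since $h^0(\OO_{C'})=1$, we have $\pi_*\OO_{C'}\cong\OO\oplus\bigoplus_{i=1}^{d'-1}\OO(-a_i)$ with all $a_i\ge1$. As $C'$ is spanning,
\[d+1\le h^0(\OO_{C'}(1))=2+\#\{i\mid a_i=1\}.\]
Hence $d'=d$ and every $a_i$ equals $1$. So $C'$ has Hilbert polynomial $dt+1$, which forces $C=C'$. Moreover $\bigoplus_m H^0(\OO_C(m))$ is a free $\CC[x_0,x_1]$-module with basis $1,x_2,\ldots,x_d$. Its multiplication table gives (\ref{eqn:quadrics}).
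\end{proof}

The next standard fact will be used twice.

\begin{lemma}\label{lem:unram}
Let $Z\subseteq\PP^m$ be a closed subscheme of dimension $r$, and let $v\in\mathrm{Hom}(\mathcal{I}_Z,\OO_Z)$ be a tangent vector to the Hilbert scheme. Suppose $v$ is nonzero at a point $z$ where $Z$ is smooth of dimension $r$. Then the differential of the Hilbert--Chow morphism does not kill $v$.
\end{lemma}

\begin{proof}
A general linear space $\Pi$ of codimension $r+1$ through $z$ meets $Z$ only at $z$, and $T_z\Pi$ is complementary to $T_zZ+\CC v(z)$. Choose equations $l_0,\ldots,l_r$ for $\Pi$ with $l_0$ vanishing on $T_zZ$. The value at $\Pi$ of the Chow form of a family is the determinant of the direct image of the Koszul complex of the $l_i$ (see \cite{KM76} and \cite[\S5.4]{MFK94}). On the first-order deformation over $\CC[\epsilon]$ defined by $v$, the forms $l_1,\ldots,l_r$ cut out a section near $z$, and on this section $l_0$ is a nonzero multiple of $\epsilon$. So the value at $\Pi$ of the Chow form is a nonzero multiple of $\epsilon$.
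\end{proof}

\begin{corollary}[{cf.\ \cite[\S1.5]{GJM13}}]\label{cor:HC}
The morphism $h:X^\circ\to Y^\circ$ is an isomorphism.
\end{corollary}

\begin{proof}
It is proper, and it is bijective because spanning curves are reduced. For a reduced curve $C$, a nonzero element of $\mathrm{Hom}(\mathcal{I}_C,\OO_C)$ is nonzero at some smooth point, so $h$ is unramified on $X^\circ$ by Lemma \ref{lem:unram}. It is therefore a surjective closed embedding, and $Y^\circ$ is reduced.
\end{proof}

\section{Chow Quotients}

\subsection{Background}
Let $Z$ be a projective $G$-variety. The closures of general orbits are cycles of a fixed dimension and degree, and the Chow quotient $Z\ChowQ G$ is the closure of the set of these cycles in $\Chow(Z)$ \cite[\S0.1]{Kap93}. It does not matter whether one uses $G$ or $\SL_{d+1}$. We take $\Chow(Z)$ as in \cite[\S I.3]{Kol96}. Push-forward of cycles along a morphism of projective varieties is then a morphism of Chow varieties \cite[Theorem I.6.8]{Kol96}.

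We will also use the fact that, for $n\ge4$, the product of the forgetful maps
\begin{equation}\label{eqn:cross}
\M_{0,n}\longrightarrow\prod_{|J|=4}\M_{0,J}
\end{equation}
is a closed embedding \cite[Theorem 1.3]{GG14}. The use of this embedding to identify Chow quotients comes from \cite{GG14,Gia13}.

\subsection{Proof of Theorem \ref{thm:chow}}
For $n=3$ there is a dense orbit and all quotients are points, so assume $n\ge4$.

\subsubsection*{Setup}
Let $Z$ be $X$ or $Y$. Let $\Gamma^Z\subseteq Z\times\M_{0,n}$ be the closure of the graph of $U\to\mathcal{M}_{0,n}$, and let $\Gamma^Z_s\subseteq Z$ be its fiber over $s\in\M_{0,n}$.

\begin{proposition}\label{prop:criterion}
There is a birational morphism $\psi:Z\ChowQ G\to\M_{0,n}$ sending a general orbit closure to the corresponding pointed curve. The fiber $\psi^{-1}(s)$ is finite if and only if $\dim\Gamma^Z_s\le N$. The morphism $\psi$ is an isomorphism if and only if this holds for all $s$.
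\end{proposition}

\begin{proof}
First take $Z=\Cyc(d,4)$. Then $\Gamma^Z$ is flat over $\M_{0,4}\cong\PP^1$, so it defines a morphism $\M_{0,4}\to\Chow(Z)$ whose image is the Chow quotient. Rational normal curves on which $p_1,p_2,p_3$ are distinct form an open set $G\times\PP^1\subseteq Z$, and $\Gamma^Z_s$ meets this set in $G\times\{s\}$. Hence the morphism is injective, and it is unramified by Lemma \ref{lem:unram}. So $\Cyc(d,4)\ChowQ G\cong\M_{0,4}$.

In general, each set $J$ of four indices gives an equivariant morphism $Z\to\Cyc(d,4)$, which maps a general orbit isomorphically onto a general orbit. Pushing cycles forward, we get a morphism $Z\ChowQ G\to\prod_J\M_{0,J}$. It sends a dense subset into the image of the closed embedding (\ref{eqn:cross}), so it factors through $\M_{0,n}$. This defines $\psi$, which is birational by construction.

The support of a limit of cycles is the limit of their supports. Therefore $\Gamma^Z_s$ is the union of the supports of the cycles in $\psi^{-1}(s)$. These are effective $N$-cycles of a fixed degree, so there are finitely many of them exactly when $\dim\Gamma_s^Z\le N$. The last assertion follows from Zariski's main theorem, since $\M_{0,n}$ is smooth.
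\end{proof}

For $n=4$ the irreducible variety $\Gamma^Z$ dominates a curve, so all its fibers have dimension $N$ and $\psi$ is an isomorphism.

\subsubsection*{Stable maps}
The Kontsevich space $K=\M_{0,n}(\PP^d,d)$ is an irreducible normal projective variety of dimension $N+n-3$ \cite{FP97}. Sending a stable map $f:(D,p_1,\ldots,p_n)\to\PP^d$ to the pointed cycle $(f_*[D],f(p_1),\ldots,f(p_n))$ and to the stabilization of its source gives a morphism $K\to Y\times\M_{0,n}$. Its image is $\Gamma^Y$. Thus $\Gamma^Y_s$ is the image of the fiber $K_s$ of $K\to\M_{0,n}$.

Stratify $K_s$ by the dual tree of the pointed source $D$ and the multidegree of $f$. Suppose that $D$ has $\delta$ nodes and $s$ has $\delta_s$ nodes. The pointed nodal curves with the given dual tree form a stack of dimension $n-3-\delta$. Stabilization maps this stack onto the stratum of $\M_{0,n}$ containing $s$, which has dimension $n-3-\delta_s$. The map is a product of forgetful maps and projections, so its fibers all have dimension $\delta_s-\delta\le0$. Equality holds only when the source is $s$ itself.

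Now fix the source $D$. The multidegree determines a line bundle on $D$, which is globally generated with $h^0=d+1$ and $h^1=0$. Let $\phi:D\to\PP^d$ be the map given by its complete linear system. The maps with this multidegree are the compositions $A\circ\phi$, where $A$ runs over an open subset of the space $\PP^N$ of square matrices up to scale. Consequently:
\begin{itemize}
\item[($*$)] a subset of a stratum that has codimension at least $c$ in $\PP^N$ for each source has dimension at most $N-c-(\delta-\delta_s)$.
\end{itemize}

\begin{lemma}\label{lem:orbits}
For every $s\in\M_{0,n}$, the set $\Gamma^Y_s$ is a finite union of orbit closures.
\end{lemma}

\begin{proof}
Each component of $K_s$ has dimension at least $\dim K-\dim\M_{0,n}=N$. By ($*$) it is the closure of a stratum whose source is $s$. In such a stratum the invertible matrices form a dense orbit.
\end{proof}

In particular $\dim\Gamma^Y_s\le N$, and Proposition \ref{prop:criterion} gives part (1) of the theorem. For $d\le2$ we have $X=Y$, so $\psi$ is an isomorphism in these cases as well.

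\subsubsection*{Twisted cubics}
Let $d=3$, so that $N=15$. We use the classification of the points of $\mathcal{H}_3$, for which see \cite{PS85} and \cite[\S1]{LLSvS17}. A curve in $\mathcal{H}_3$ is of one of the following types:
\begin{itemize}
\item a reduced curve;
\item a Cohen--Macaulay curve with cycle $2\ell+\ell'$, where $\ell,\ell'$ are distinct incident lines (two orbits, of dimensions $9$ and $8$);
\item a Cohen--Macaulay curve with cycle $3\ell$ (two orbits, of dimensions $7$ and $4$);
\item a curve with ideal $I_E\cap I_p^2$, where $E$ is a possibly nonreduced plane cubic and $p$ is a singular point of $E$.
\end{itemize}
The cycles $2\ell+\ell'$ form one orbit of dimension $7$, and the cycles $3\ell$ form one orbit of dimension $4$. The curves of the last type lying over such a cycle depend on one and two parameters, respectively. So the fibers of $h$ are finite over reduced cycles, have dimension at most $2$ over $2\ell+\ell'$, and have dimension at most $3$ over $3\ell$.

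Consider a stable map $f=A\circ\phi$ as above. The image $\phi(D)$ is connected and spanning, so it is a reduced curve of degree $3$ and $\phi_*[D]=[\phi(D)]$. If $f_*[D]=3\ell$, then $A$ has rank $2$, which is a condition of codimension $4$. If $f_*[D]=2\ell+\ell'$, then $A$ maps one of the finitely many degree two subcurves of $\phi(D)$ to a line. The span of such a subcurve contains a plane. Hence $A$ has rank at most $2$ on one of finitely many fixed three-dimensional subspaces of $\CC^4$, which is a condition of codimension $2$.

Since $\Gamma^X_s\subseteq h^{-1}(\Gamma^Y_s)$, we conclude from ($*$) that
\[\dim\Gamma^X_s\le\max\{15+0,\ 13+2,\ 11+3\}=15.\]
Thus $\psi$ is an isomorphism for $d=3$.

\subsubsection*{Doubled secant lines}
The remaining cases rest on the following construction. The principle that normal directions to a locus of multiple covers produce thickened curves appears, for cubics, in the work of Chung and Kiem \cite{CK11}.

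\begin{proposition}\label{prop:excess}
If $d\ge4$ and $s\in\M_{0,n}$ has exactly two nodes, then $\dim\Gamma^X_s\ge N+1$.
\end{proposition}

\begin{proof}
The curve $s$ is a chain $D=D_1\cup D_0\cup D_2$. Choose a coordinate $x$ on $D_0$ such that $D_1$ is attached at $0$ and $D_2$ at $\infty$. Choose coordinates $y$ on $D_1$ and $z$ on $D_2$ that vanish at the nodes and are finite at the marked points. For $a,b\in\CC^*$, the equations
\[y=at/x,\qquad z=btx\]
define a smoothing of $s$ with parameter $t$, in which each marked point keeps its coordinate.

Put $e=d-2\ge2$. Let $S$ be the variety of tuples $(v_{-1},\ldots,v_{e+1},w_1,w_2,a,b)$ such that
\begin{itemize}
\item $v_0,\ldots,v_e,w_1,w_2$ is a basis of $\CC^{d+1}$, and $a,b\in\CC^*$;
\item $v_{-1}\in\widehat\ell\smallsetminus\CC v_0$ and $v_{e+1}\in\widehat\ell\smallsetminus\CC v_e$, where $\widehat\ell=\langle v_0,v_e\rangle$.
\end{itemize}
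It is smooth and irreducible of dimension $(d+1)^2+6$. To a point of $S$ we associate
\[F_t(x)=\frac{at}{x}\,(v_{-1}+tw_1)+\sum_{i=0}^e x^iv_i+bt\,x^{e+1}(v_{e+1}+tw_2).\]
For $t\ne0$ the $d+1$ coefficient vectors form a basis, so $F_t$ parameterizes a rational normal curve $C_t$. Let $(C,p_1,\ldots,p_n)\in\Gamma^X_s$ be the limit of this pointed curve as $t\to0$. A rational map from $S\times\mathbb{A}^1$ to the projective variety $X$ is defined at a general point of $S\times\{0\}$. So the limit defines a morphism $\Phi:S'\to\Gamma^X_s$ on a dense open set $S'\subseteq S$. As $\dim S=N+7$, it suffices to show that the fibers of $\Phi$ have dimension at most $6$.

In the coordinates $y$ and $z$ we have
\begin{equation}\label{eqn:expand}
\begin{aligned}
F_t&=v_0+yv_{-1}+t\Big(yw_1+\frac{a}{y}\,v_1\Big)+O(t^2),\\
x^{-e}F_t&=v_e+zv_{e+1}+t\Big(zw_2+\frac{b}{z}\,v_{e-1}\Big)+O(t^2).
\end{aligned}
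\end{equation}
Hence the maps $F_t$ converge to a stable map $f:D\to\PP^d$. It sends $D_0$ isomorphically onto a rational normal curve $R$ of degree $e$, and it sends both $D_1$ and $D_2$ isomorphically onto the secant line $\ell$. The cycle of $C$ is $R+2\ell$, and the $p_i$ are the images of the marked points under $f$.

The two nodes map into the finite set $R\cap\ell$, and every component of $D$ has at least three special points. So the pointed cycle determines $f$ up to finitely many choices. In turn, $f$ determines $(v_{-1},\ldots,v_{e+1})$ up to a common scalar. Thus the $v_i$ vary in a set of dimension at most one along a fiber of $\Phi$.

Now fix the $v_i$. Let $(y_0,y_1)$ and $(z_0,z_1)$ be the linear coordinates on $\widehat\ell$ dual to the bases $(v_0,v_{-1})$ and $(v_e,v_{e+1})$. Let $q\in\ell$ be a general point. Holding $y$ or $z$ constant in (\ref{eqn:expand}) gives two sections of the family $C_t$ that pass through $q$ at $t=0$. The difference of their velocities is tangent to the total space and is killed by $dt$, so it lies in the Zariski tangent space $T_qC$. Its class modulo $T_q\ell$ is the value at $q$ of
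\[\mathbf{n}=y_1w_1-z_1w_2+a\,\frac{y_0^2}{y_1}\,v_1-b\,\frac{z_0^2}{z_1}\,v_{e-1}\ \in\ \CC^{d+1}/\widehat\ell.\]
Here $y_1$ and $z_1$ vanish at the distinct points $[v_0]$ and $[v_e]$. Also $v_1,v_{e-1}\notin\widehat\ell$, because $e\ge2$.

The vector-valued cubic form $y_1z_1\mathbf{n}$ has no zero on $\ell$. Indeed, its coefficient of $w_1$ is nonzero where $y_1z_1\ne0$, and at $[v_0]$ and $[v_e]$ it is a nonzero multiple of $v_1$ and of $v_{e-1}$, respectively. On the other hand $C$ has multiplicity two along $\ell$, so $\dim T_qC\le2$ for general $q$. Therefore $T_qC/T_q\ell$ is spanned by $\mathbf{n}(q)$.

It follows that the scheme $C$ determines the morphism $\ell\to\PP(\CC^{d+1}/\widehat\ell\,)$ given by $y_1z_1\mathbf{n}$. Since this form has no zero, $C$ determines $\mathbf{n}$ up to a constant. The four functions $y_1$, $z_1$, $y_0^2/y_1$, $z_0^2/z_1$ are linearly independent. So $C$ determines $a$, $b$ and the classes of $w_1,w_2$ modulo $\widehat\ell$, up to a common scalar. This leaves at most $1+2+2=5$ parameters for $(w_1,w_2,a,b)$. Together with the one parameter for the $v_i$, we obtain the bound $6$.
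\end{proof}

Suppose $d\ge4$ and $n\ge5$. By Proposition \ref{prop:excess} and semicontinuity, $\dim\Gamma^X_s>N$ for every $s$ with at least two nodes. By Proposition \ref{prop:criterion}, the fiber $\psi^{-1}(s)$ then has positive dimension. An ample class on $X\ChowQ G$, or on its normalization, is therefore not numerically a pull-back from $\M_{0,n}$. So both varieties have larger Picard number than $\M_{0,n}$. This completes the proof of Theorem \ref{thm:chow}. \qed

\section{GIT quotients}

For $d=1$ we have $X=X^\circ=Y=(\PP^1)^n$, and parts (1) and (2) of Theorem \ref{thm:git} are trivial. We assume $d\ge2$ until these parts are proved. After replacing a line bundle by a power, we may suppose that an $\SL_{d+1}$-linearization comes from $G$. On a variety, a line bundle has at most one such linearization \cite[Proposition 1.4]{MFK94}. We denote normalizations by a tilde, and we omit pull-backs of line bundles from the notation.

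\subsection{Projection to a line}
Choose coordinates and set
\[\ell=\{x_2=\cdots=x_d=0\},\qquad P=\{x_0=x_1=0\},\qquad \sigma(u)=\mathrm{diag}(1,1,u,\ldots,u).\]
Let $\ell^{(1)}$ be the subscheme with ideal $(x_2,\ldots,x_d)^2$, and let $\pi:\PP^d\smallsetminus P\to\ell$ be the projection. Let $X_P\subseteq X^\circ$ be the open set of spanning curves disjoint from $P$.

\begin{lemma}\label{lem:retract}
The map $(u,\xi)\mapsto\sigma(u)\xi$ extends to a morphism $\mathbb{A}^1\times X_P\to X$. At $u=0$ it sends $(C,p_1,\ldots,p_n)$ to $(\ell^{(1)},\pi(p_1),\ldots,\pi(p_n))$.
\end{lemma}

\begin{proof}
For every curve $C$ in $X_P$, the proof of Lemma \ref{lem:quadrics} shows that $H^1(\OO_C(2))=0$ and that the quadratic monomials divisible by $x_0$ or $x_1$ form a basis of $H^0(\OO_C(2))$. Hence the coefficients in (\ref{eqn:quadrics}) are regular functions on $X_P$. The quadrics
\[x_ix_j-u^2q_{ij}-u\sum_k l_{ij}^kx_k\]
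cut out $\sigma(u)C$ for $u\ne0$ and $\ell^{(1)}$ for $u=0$. All these schemes have Hilbert polynomial $dt+1$ and the base is reduced, so they form a flat family.
\end{proof}

In particular $\ell^{(1)}\in\mathcal{H}_d$. Let $\mathrm{Fl}$ be the variety of flags $q\in\ell\subseteq\PP^d$. We regard it as a closed orbit in $X$, by means of $(q,\ell)\mapsto(\ell^{(1)},q,\ldots,q)$.

\subsection{Invariant sections}
Let $R=\CC[[t]]$. By an \emph{arc} we mean a point of $X(R)$ whose generic point lies in $U$. An arc lifts uniquely to $\widetilde X$.

\begin{lemma}\label{lem:saturate}
Let $\eta$ be an arc with $\eta(0)\notin X^\circ$. After a finite base change we can write $\eta=g\,\lambda(t)\,\xi$, where $g\in G(R)$, $\xi$ is an arc with $\xi(0)\in X_P$, and
\[\lambda(u)=\mathrm{diag}(1,1,u^{r_2},\ldots,u^{r_d})\]
for integers $r_i\ge0$ that are not all zero.
\end{lemma}

\begin{proof}
After base change, the generic fiber of $\eta$ extends to a stable map $f:\mathcal{D}\to\PP^d_R$. The line bundle $f^*\OO(1)$ has no higher cohomology on the fibers. So $\Lambda'=H^0(\mathcal{D},f^*\OO(1))$ is free of rank $d+1$, and $\Lambda'/t\Lambda'$ is the full space of sections on the special fiber $\mathcal{D}_0$. The coordinates of $\PP^d$ generate a submodule $\Lambda\subseteq\Lambda'$ of the same rank.

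Choose $z_0,z_1\in\Lambda$ with no common zero on $\mathcal{D}_0$. They are independent modulo $t\Lambda'$, so they span a direct summand of $\Lambda'$. Apply the theorem on elementary divisors to the quotients of $\Lambda$ and $\Lambda'$ by this summand. We obtain a basis $z_0,\ldots,z_d$ of $\Lambda'$ such that $z_0,z_1,t^{r_2}z_2,\ldots,t^{r_d}z_d$ is a basis of $\Lambda$.

Let $\xi$ be the arc whose generic point is the image of the pointed generic fiber of $\mathcal{D}$ under $[z_0:\cdots:z_d]$. The curve of $\xi(0)$ is supported on the image of $\mathcal{D}_0$, which is spanning and misses $P$. By construction $\eta=g\lambda(t)\xi$ for some $g\in G(R)$. If all $r_i$ were zero, then $\eta(0)$ would be spanning.
\end{proof}

The following proposition is the key step. A base point free pencil is used for a related reduction, in the case of the Chow linearization, in \cite[Lemma 2.11]{GJM13}.

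\begin{proposition}\label{prop:extend}
Let $L$ be a globally generated $G$-linearized line bundle on $X$ whose restriction to $\mathrm{Fl}$ is nontrivial. Then every invariant section of $L$ over $\widetilde X^\circ$ extends to $\widetilde X$, and the extension vanishes at every point outside $\widetilde X^\circ$.
\end{proposition}

\begin{proof}
Let $\theta$ be such a section, and let $\eta=g\lambda(t)\xi$ be as in Lemma \ref{lem:saturate}. We show that $\theta$ has positive order of vanishing along $\eta$.

The fibers of $L^{-1}$ are lines in the representation $E=H^0(X,L)^*$. Let $\hat\xi\in E\otimes R$ generate $\xi^*L^{-1}$, so that $\hat\xi(0)\ne0$. Let $v$ be the nonzero component of $\hat\xi(0)$ of lowest $\sigma$-weight. It spans the fiber of $L^{-1}$ at $\lim_{u\to0}\sigma(u)\xi(0)$, and this point lies in $\{\ell^{(1)}\}\times\ell^n$ by Lemma \ref{lem:retract}.

The variety $\{\ell^{(1)}\}\times\ell^n$ is connected and is fixed pointwise by $\lambda$. So $\lambda$ acts on all the fibers of $L^{-1}$ over it with the same weight $w$, which we may compute at a point $(q,\ell)$ of $\mathrm{Fl}$. Since $L|_{\mathrm{Fl}}$ is globally generated and nontrivial, the fiber of $L^{-1}$ there is $\widehat q^{\,\otimes\alpha}\otimes(\wedge^2\widehat\ell\,)^{\otimes\beta}$, with $\alpha,\beta\ge0$ not both zero. When $\lambda$ is normalized to have determinant one, it acts on $\widehat\ell$ with weight $-\sum r_i/(d+1)$. Therefore
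\[w=-\frac{\alpha+2\beta}{d+1}\sum_{i=2}^d r_i<0.\]

Thus $v$ has negative $\lambda$-weight. As $\sigma$ and $\lambda$ commute, $\hat\xi(0)$ has a nonzero component of negative $\lambda$-weight, so $\lambda(t)\hat\xi$ has a pole at $t=0$. Since $g$ preserves $E\otimes R$, we get $g\lambda(t)\hat\xi=t^{-m}\hat\eta$, where $m>0$ and $\hat\eta$ generates $\eta^*L^{-1}$. By invariance,
\[\theta(\hat\eta)=t^m\,\theta(\hat\xi).\]
We have $\theta(\hat\xi)\in R$ because $\xi$ lifts to $\widetilde X^\circ$. So $\theta$ has positive order along $\eta$.

Every point of $\widetilde X$ is the center of the lift of an arc. If $\theta$ had a polar divisor on the normal variety $\widetilde X$, then it would have negative order along an arc through a general point of that divisor. Hence $\theta$ is regular on $\widetilde X$, and it vanishes at all points outside $\widetilde X^\circ$.
\end{proof}

\subsection{Linearizations}
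We attach weights to a line bundle $L$ on $X$ by means of test curves. Let $c_i$ be the degree of $L$ on the $i^{\text{th}}$ factor of $\{\ell^{(1)}\}\times\ell^n$.

Next take the pencil of conics through four general points of a plane, and let $q$ be one of these points. Add to each conic $d-2$ fixed lines through $q$ that span $\PP^d$ together with the plane, and put all the marked points at $q$. These pointed cycles are spanning and are images of stable maps of genus zero. They therefore form a complete curve $B\subseteq Y^\circ\cong X^\circ$. Let $\gamma$ be the degree of $L$ on $B$. Chow forms vary linearly in the pencil, so $\OO(\gamma,\vec c\,)$ also has degree $\gamma$ on $B$. If $L$ is ample, then $\gamma$ and all the $c_i$ are positive.

\begin{lemma}\label{lem:pic}
For some $k>0$, the line bundles $L^{k}$ and $\OO(\gamma,\vec c\,)^{k}$ are isomorphic on $\widetilde X^\circ$.
\end{lemma}

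\begin{proof}
Since $\widetilde X_P$ is normal, $\mathrm{Pic}(\mathbb{A}^1\times\widetilde X_P)=\mathrm{Pic}(\widetilde X_P)$. Comparing $u=1$ with $u=0$ in Lemma \ref{lem:retract}, we find that $L\cong\OO(0,\vec c\,)$ on $\widetilde X_P$.

The complement $H=\widetilde X^\circ\smallsetminus\widetilde X_P$ is the zero set of a section of $\OO(1,\vec0\,)$, namely the value of the Chow form at $P$. We claim that $H$ is irreducible. A general translate of any curve misses $P$, so no component of $H$ is $G$-invariant. The components of $\widetilde X^\circ\smallsetminus U$ are invariant, so every component of the divisor $H$ meets $U$. Let $\nu:\PP^1\to\PP^d$ be the Veronese map. Then $H\cap U$ is the image of
\[\{(g,x)\in\mathrm{GL}_{d+1}\times\PP^1\mid g\nu(x)\in P\}\times\mathcal{M}_{0,n}.\]
The first factor is open in a vector bundle over $\PP^1$, which proves the claim.

It follows that on $\widetilde X^\circ$ the class of $L\otimes\OO(0,-\vec c\,)$ is a multiple of $H$, hence a rational multiple of $\OO(1,\vec0\,)$. Taking degrees on a curve lying over $B$ shows that the multiple is $\gamma$.
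\end{proof}

\subsection{Proof of Theorem \ref{thm:git}}
Let $L$ be ample, with weights $(\gamma,\vec c\,)$, and put $L'=\OO(\gamma,\vec c\,)$. Then $L'$ is ample on $Y$. Replace $L$ and $L'$ by a common power, so that both are globally generated and $G$-linearized, and they are isomorphic on $\widetilde X^\circ$. This isomorphism is equivariant by uniqueness of linearizations. Both bundles are nontrivial on $\mathrm{Fl}$, so Proposition \ref{prop:extend} applies to all their positive powers. For $k>0$ we get
\[H^0(\widetilde X,L^k)^G=H^0(\widetilde X^\circ,L^k)^G\cong H^0(\widetilde X^\circ,L'^k)^G=H^0(\widetilde X,L'^k)^G=H^0(\widetilde Y,L'^k)^G.\]
The last equality holds because $\widetilde X\to\widetilde Y$ is a proper birational morphism onto a normal variety. All these sections vanish on the non-spanning locus. So the semistable loci of $(\widetilde X,L)$ and $(\widetilde Y,L')$ are the same open subset of $\widetilde X^\circ\cong\widetilde Y^\circ$.

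Under a finite equivariant morphism of projective varieties, the preimage of the semistable locus is the semistable locus \cite[Theorem 1.19]{MFK94}. Hence $X^{ss}(L)=h^{-1}(Y^{ss}(L'))\subseteq X^\circ$. Parts (1) and (2) now follow from Lemma \ref{lem:quadrics} and Corollary \ref{cor:HC}.

For (3) we allow $d\ge1$. By (2), it suffices to construct a morphism from $\M_{0,n}$ to $Q=Y\quotient_{L'}G$. For a range of weights this is \cite[Theorem 1.1]{GJM13}, whose proof also uses stable maps. The following argument covers all weights.

Assume $Y^{ss}\ne\varnothing$. The set $\Gamma^Y\cap(Y^{ss}\times\M_{0,n})$ is closed and invariant in $Y^{ss}\times\M_{0,n}$, so its image $\Delta\subseteq Q\times\M_{0,n}$ is closed. Thus $\Delta$ is the closure of the graph of the natural rational map $\M_{0,n}\dashrightarrow Q$. Its fiber over $s$ is the image of $\Gamma^Y_s\cap Y^{ss}$. All the semistable points of an orbit closure have the same image in $Q$, so this fiber is finite by Lemma \ref{lem:orbits}. Hence $\Delta\to\M_{0,n}$ is finite and birational, and therefore an isomorphism. This gives $\varphi_L$, which is surjective because it is proper and dominant. If there is a stable point, then general orbits are stable and $\varphi_L$ is generically injective, hence birational. \qed

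\begin{remark}
Suppose the $m^{\text{th}}$ Hilbert point embeds $\mathcal{H}_d$ in a Grassmannian. The Pl\"ucker bundle has degree $\binom{m}{2}$ on $B$, since this is the dimension of the space of degree $m$ multiples of the equation of a plane conic. So, for every such $m$, Hilbert semistability with positive point weights $\vec c$ is the same as semistability for $\OO(\binom{m}{2},\vec c\,)$. The walls and modular descriptions found in \cite{GJM13} therefore apply to these quotients.
\end{remark}

\subsection{Proof of Corollary \ref{cor:limit}}
We may assume $n\ge4$. Since (\ref{eqn:cross}) is a closed embedding, it is enough to show that each forgetful map $\M_{0,n}\to\M_{0,J}$ factors through some $\varphi_L$. Say $J=\{1,2,3,4\}$.

Choose rational weights with $\frac12<\gamma<1$, $c_1=c_2=c_3=\frac35$ and $0<c_i<1$ for all $i$, subject to $(d-1)\gamma+\sum c_i=d+1$. This is possible when $\gamma$ is close to $1$. A multiple of $(\gamma,\vec c\,)$ is the weight vector of an ample linearization $L$ on $X$. Indeed, for $d\ge2$ a Pl\"ucker bundle of $\mathcal{H}_d$ has weights $(\gamma_0,\vec0\,)$ with $\gamma_0>0$, and for $d=1$ the weight $\gamma$ plays no role.

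For weights normalized in this way, \cite[Corollary 2.4, Propositions 2.5 and 2.10]{GJM13} give the following facts. The points of $U$ are stable. The singularities of a semistable curve are unions of coordinate axes. The marked points at a point of multiplicity $m$ on such a curve have total weight at most $1-(m-1)\gamma$.

It follows that the universal curve over $X^{ss}(L)$ is a family of nodal curves of genus zero, on which $p_1,p_2,p_3$ are disjoint sections in the smooth locus. Stabilizing with respect to these three sections gives a morphism from the universal curve to $\PP^1$. Evaluating it at $p_4$, we obtain an invariant morphism $X^{ss}(L)\to\PP^1\cong\M_{0,J}$ that extends the cross-ratio. It descends to the GIT quotient, and its composition with $\varphi_L$ is the forgetful map. \qed

\end{document}
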